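\documentclass{amsart}
\usepackage{amssymb}

\newenvironment{stm}[2]{\par\medskip\noindent(#1) \textbf{#2.} \slshape}{\par\medskip}
\newenvironment{main}[1]{\par\medskip\noindent\textbf{Theorem #1.} \slshape}{\par\medskip}
\newcommand{\pg}[1]{\par\medskip\noindent(#1) }

\newcommand{\f}{\varphi}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\CC}{\mathsf C}
\newcommand{\W}{\mathsf W}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\newcommand{\Img}{\operatorname{Im}\varphi^*}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gid}{\operatorname{Gid}}
\newcommand{\Gfd}{\operatorname{Gfd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\HH}{\operatorname{H}}
\renewcommand{\le}{\leqslant}
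\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Descent of Gorenstein dimensions]{Descent of Gorenstein dimensions\\ along non-flat ring homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christensen and Sather-Wagstaff proved that derived change of base along a flat local homomorphism of commutative noetherian rings preserves the Gorenstein injective and the Gorenstein flat dimension. We show that flatness is not needed: a homomorphism that is locally of finite flat dimension preserves both dimensions, for all complexes, if and only if it is surjective on prime spectra. No other homomorphism preserves them after every flat base change. We also give necessary and sufficient conditions for descent along a single homomorphism, with no assumption on its flat dimension.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
The Gorenstein injective dimension, $\Gid$, and the Gorenstein flat dimension, $\Gfd$, refine the classical injective and flat dimensions. They are often computed by passing to a more convenient ring, and one wants to know when this passage loses no information. The definitions are recalled in Section~1.

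Let $\f\colon R\to S$ be a homomorphism of commutative noetherian rings and $M$ a complex of $R$-modules. The equalities at stake are
\begin{equation}\tag{$*$}
\Gid_RM=\Gid_S\RHom_R(S,M)\quad\text{and}\quad \Gfd_RM=\Gfd_S(S\Lt_RM).
\end{equation}
Building on work of Esmkhani and Tousi on completions, Christensen and Sather-Wagstaff \cite[thms.~(1.7), (1.8)]{CSW} proved the inequalities ``$\ge$'' when $\f$ has finite flat dimension, and the equalities when $\f$ is faithfully flat. They assume that $M$ has bounded homology and, for $\Gid$, that the rings have finite Krull dimension. Christensen, K\"oksal, and Liang \cite[thms.~1.1, 1.2]{CKL} extended this to unbounded complexes and non-commutative algebras. Their equality for $\Gid$ requires that flat $R$-modules have finite projective dimension and that $\HH_i(M)=0$ for $i\ll0$. For the classical injective dimension, Christensen and Iyengar \cite[cor.~3.1]{CI} need neither restriction.

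All these equalities assume faithful flatness. Without it they can fail \cite[(3.3)]{CSW}, and the positive results in \cite[thm.~4.8]{FSW} and \cite[(3.5), (3.6)]{CSW} concern only complexes with finitely generated homology. Our first result identifies the obstruction. Say that $\f$ is \emph{locally of finite flat dimension} if $S_\p$ has finite flat dimension over $R$ for every $\p\in\Spec R$.

\begin{main}{A}
Let $\f$ be locally of finite flat dimension. The equalities $(*)$ hold for every $R$-complex $M$ if and only if the map $\Spec S\to\Spec R$ is surjective.
\end{main}

\noindent
Nothing is assumed about Krull dimensions or about boundedness of $M$. When the map on spectra is not surjective, Theorem~(2.4) still computes the right-hand sides of $(*)$; they depend only on $M$ and on the image of that map.

The hypotheses in Theorem~A, like faithful flatness, are stable under flat base change. Among hypotheses with this stability they are the weakest possible.

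\begin{main}{B}
The equalities $(*)$ hold for all complexes and all flat base changes $R'\to R'\otimes_RS$ between noetherian rings if and only if $\f$ is locally of finite flat dimension and surjective on spectra.
\end{main}

\noindent
In fact it suffices to test modules over the one ring $R'=R[x,y]/(x,y)^2$; see (3.1).

An individual homomorphism of infinite flat dimension may satisfy $(*)$ all the same. To say when, let $\T(S)$ be the thick subcategory of the derived category of $S$ generated by the flat and the injective modules. Let $\CC(\f)$ be the class of $R$-complexes obtained by extensions and direct summands from those complexes in $\T(S)$ that have no homology in negative degrees. Write $K(\p)$ for the Koszul complex over $R_\p$ on generators of $\p$.

\begin{main}{C}
Let $\f$ be module-finite, and let $\Omega$ be the kernel of an $R$-linear surjection $R^b\to S$. Each equality in $(*)$ holds whenever its right-hand side is finite if and only if $\f$ is surjective on spectra and $K(\p)\otimes_R\Omega$ is in $\CC(\f)$ for every $\p\in\Spec R$. The equalities hold for all $M$ if and only if, in addition, these complexes are in $\T(R)$.
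\end{main}

\noindent
The sufficiency does not depend on $\f$ being module-finite; see (2.3). For instance, it yields descent along every homomorphism out of a locally complete intersection ring that is surjective on spectra. For arbitrary $\f$, Theorem~(3.8) gives a necessary and sufficient condition for descent. That condition is less explicit, as it involves transfinite extensions, and we prove its necessity only for $\Gid$.

The proofs in \cite{CKL,CSW} use that an injective $R$-module is a direct summand of an injective $S$-module, which fails in our setting. We work at one prime at a time and replace the splitting by a nilpotence argument.

\section{Gorenstein dimensions, one prime at a time}

\noindent
All rings are commutative and noetherian, and $\f\colon R\to S$ is a ring homomorphism. Statements about $S$ apply to $R$ by taking $\f$ to be the identity. Complexes are graded homologically, and $\inf M$ and $\sup M$ refer to the degrees in which $\HH(M)$ is non-zero. Hard truncations are written $M_{\le s}$ and $M_{\ge s}$. Two complexes \emph{agree in low degrees} if their truncations $(-)_{\le s}$ coincide for some $s$. We write $\D(R)$ for the derived category, $k(\p)$ for the residue field at $\p$, and $E_R(-)$ for injective hulls, and we set $M^+=\Hom_\ZZ(M,\mathbb Q/\ZZ)$.

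\pg{1.1}
A complex $U$ of injective $R$-modules is \emph{totally acyclic} if it is acyclic and $\Hom_R(E,U)$ is acyclic for all injective modules $E$. Its cycle modules are called \emph{Gorenstein injective}. A complex $T$ of flat modules is \emph{F-totally acyclic} if it is acyclic and $E\otimes_RT$ is acyclic for all injective $E$. The cokernels of its differentials are called \emph{Gorenstein flat}.

Let $M$ be an $R$-complex with semi-injective resolution $I$ and semi-flat resolution $F$. One has $\Gid_RM\le n$ if and only if $\inf M\ge-n$ and $\operatorname{Ker}\partial^I_{-n}$ is Gorenstein injective. One has $\Gfd_RM\le n$ if and only if $\sup M\le n$ and $\operatorname{Coker}\partial^F_{n+1}$ is Gorenstein flat. The choice of resolutions is immaterial; see \cite[prop.~3.6 and sec.~5]{CKL}. By splicing, the conditions say that $I_{\le-n}=U_{\le-n}$ for a totally acyclic $U$ and that $F_{\ge n}=T_{\ge n}$ for an F-totally acyclic $T$, respectively. A dimension is \emph{finite} if it is less than $\infty$; it is $-\infty$ precisely for acyclic complexes.

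A module $G$ is Gorenstein flat if and only if $G^+$ is Gorenstein injective \cite[thm.~3.6]{Holm}. Hence
\begin{equation}\tag{1.1.1}
\Gfd_RM=\Gid_RM^+\quad\text{and}\quad \Gfd_S(S\Lt_RM)=\Gid_S\RHom_R(S,M^+).
\end{equation}

\pg{1.2}
Let $U$ be any complex of injective $R$-modules. We use the following facts.

(a) If $X$ is bounded and acyclic, then $\Hom_R(X,U)$ is acyclic. Thus $\Hom_R(-,U)$ is an exact functor on the bounded derived category, and so is $-\otimes_RF$ for a complex $F$ of flat modules. When these functors are applied to objects of that category, we use bounded representatives.

(b) If $X$ is bounded with $\sup X\le0$, then $\HH_i\Hom_R(X,U)$ depends only on $U_{\le s}$ for $i<s$. Indeed, one may assume that $X_j=0$ for $j>0$.

(c) (Eklof's lemma.) Let $C$ be the union of a continuous well-ordered chain of subcomplexes $C^\alpha$ with $C^0=0$. If $\HH_i\Hom_R(C^{\alpha+1}/C^\alpha,U)=0$ for all $\alpha$, then $\HH_i\Hom_R(C,U)=0$, since null-homotopies extend along the chain.

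(d) If $U$ is acyclic, then $\Hom_R(F,U)$ is acyclic for every flat module $F$. This is a theorem of \v S\v tov\'\i\v cek \cite[cor.~5.9]{St}; see also \cite{BCE}. Applied to the cone of a semi-injective resolution, it gives $\Hom_R(F,U)\simeq\RHom_R(F,U)$ for arbitrary $U$ and every bounded complex $F$ of flat modules. It also shows that if $U$ is totally acyclic, then $\Hom_R(X,U)$ is acyclic for all $X$ in $\T(R)$, the thick subcategory of $\D(R)$ generated by the flat and the injective modules.

(e) If $\RHom_R(k(\p),U)$ is acyclic for all $\p\in\Spec R$, then $U$ is acyclic. This goes back to Neeman and to Benson, Iyengar, and Krause; see \cite[cor.~3.3]{CI}.

\medskip
For a complex $I$ of injective $R$-modules set
\[
e_R(I)=\inf\{\,\inf\Hom_R(E,I)\mid E\text{ is an injective $R$-module}\,\}.
\]
By Matlis theory it suffices to consider the modules $E_R(R/\p)$, or their direct sum. Call $I$ \emph{eventually totally acyclic} if it agrees in low degrees with a totally acyclic complex; in that case $e_R(I)>-\infty$. The next two lemmas are versions of standard arguments with injective precovers; compare \cite[sec.~7]{Kr}.

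\begin{stm}{1.3}{Lemma}
{\upshape(a)} Let $I$ be a complex of injective $R$-modules, $E$ an injective module, and $s$ an integer with $s\le\inf\Hom_R(E,I)$. Then $I$ is a subcomplex of a complex $U$ of injective modules such that $U_{\le s}=I_{\le s}$ and $\Hom_R(E,U)$ is acyclic. In particular, if $s\le e_R(I)$, then one can achieve $e_R(U)=\infty$.

{\upshape(b)} Complexes $U$ and $U'$ of injective modules that agree in low degrees and satisfy $e_R(U)=\infty=e_R(U')$ are homotopy equivalent.
\end{stm}

\begin{proof}
(a) Suppose $U_{\le i}$ has been constructed for some $i\ge s$, and set $Z=\operatorname{Ker}\partial^U_i$. Put $U_{i+1}=I_{i+1}\oplus E^{(\Hom_R(E,Z))}$, and map it to $Z$ by $\partial^I_{i+1}$ and evaluation.

(b) Suppose a chain map $f\colon U\to U'$ is defined in degrees at most $i$. Then $f_i\partial_{i+1}$ is a cycle in the acyclic complex $\Hom_R(U_{i+1},U')$, so $f$ extends to degree $i+1$. Thus the identity in low degrees extends to chain maps in both directions. An endomorphism $g$ of $U$ that vanishes in low degrees is null-homotopic: start with $h_i=0$ for $i\ll0$, and lift the cycle $g_i-h_{i-1}\partial_i$ in $\Hom_R(U_i,U)$ to get $h_i$. The same holds for $U'$, so the two chain maps are homotopy inverses.
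\end{proof}

\begin{stm}{1.4}{Lemma}
For a complex $I$ of injective $R$-modules and an integer $s$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $I$ is eventually totally acyclic and $e_R(I)\ge s$.
\item[(ii)] $I_{\le s}=U_{\le s}$ for a totally acyclic complex $U$.
\item[(iii)] $\inf\Hom_R(X,I)\ge s$ for all $X\in\T(R)$ with $\sup X\le0$.
\item[(iv)] $\inf\Hom_R(X,I)\ge s$ whenever $X$ is a module $E_R(R/\p)$ or a cosyzygy $\Omega^{-j}R$, $j\ge0$, in the minimal injective resolution of $R$.
\end{enumerate}
\end{stm}

\begin{proof}
Lemma~(1.3) gives (i)$\Rightarrow$(ii), the facts (1.2)(b,d) give (ii)$\Rightarrow$(iii), and (iv) is a special case of (iii). Assume (iv). Then $e_R(I)\ge s$; choose $U$ as in (1.3)(a) with $e_R(U)=\infty$. Dimension shifting gives $\HH_i(U)\cong\HH_{i-j}\Hom_R(\Omega^{-j}R,U)$, and this vanishes for $j>i-s$ by (1.2)(b). So $U$ is totally acyclic, and (i) holds.
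\end{proof}

In particular, for a semi-injective resolution $I$ of $M$ one has
\begin{equation}\tag{1.4.1}
\Gid_RM=\begin{cases}-e_R(I)&\text{if $I$ is eventually totally acyclic,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\pg{1.5}
For $\p\in\Spec R$ let $K(\p)$ be the Koszul complex over $R_\p$ on fixed generators $x_1,\dots,x_r$ of $\p$. Its $R_\p$-dual $K^*(\p)\cong\Sigma^{-r}K(\p)$ lies in degrees $0,\dots,-r$, and it is a direct summand of $K^*(\p)\otimes_RK^*(\p)$. For an $S$-complex $N$ set
\[
N^\p=\RHom_S(K^*(\p)\otimes_RS,N).
\]
For a complex $V$ of injective $S$-modules we take $V^\p=\Hom_R(K^*(\p),V)$, as (1.2)(d) permits. This is a complex of injective $S$-modules, and it is semi-injective if $V$ is. If $\q\in\Spec S$ lies over $\p$, then $k(\q)$ is a direct summand of $K^*(\p)\otimes_Rk(\q)$. Hence (1.2)(e) yields:
\begin{equation}\tag{1.5.1}
V\text{ is acyclic if and only if $V^\p$ is acyclic for every }\p\in\Spec R.
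\end{equation}

An $R$-module is \emph{concentrated at $\p$} if it is an $R_\p$-module and each element is annihilated by a power of $\p$. An example is $E_S(S/\q)$ for $\q$ lying over $\p$.

\begin{stm}{1.6}{Lemma}
{\upshape(a)} Let $V$ be a complex of injective $S$-modules and $A$ a bounded $S$-complex whose homology is concentrated at $\p$. Then $\Hom_S(A,V^{\p'})$ is acyclic for $\p'\ne\p$, and
\[
\inf\Hom_S(A,V^\p)=\inf\Hom_S(A,V).
\]

{\upshape(b)} Let $J$ be a complex of injective $R$-modules with $J_i=0$ for $i\ll0$. For every module $A\ne0$ concentrated at $\p$ one has $\inf\Hom_R(A,J)=\inf\Hom_R(k(\p),J)$.
\end{stm}

\begin{proof}
(a) One has $\Hom_S(A,V^{\p'})\cong\Hom_S(K^*(\p')\otimes_RA,V)$. If $\p'\ne\p$, then $A_{\p'}$ is acyclic or a generator of $\p'$ acts bijectively on $\HH(A)$. In either case $K^*(\p')\otimes_RA$ is acyclic.

Set $X=\Hom_S(A,V)$. As $A\simeq A_\p$, induction on $r$ reduces the equality to the claim that the cone $C$ of multiplication by $x\in\p$ on $X$ has $\inf C=\inf X$. In view of the exact sequences
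\[
0\to\HH_i(X)/x\HH_i(X)\to\HH_i(C)\to\HH_{i-1}(X)
\]
it suffices to show that $\HH_i(X)=x\HH_i(X)$ forces $\HH_i(X)=0$. Let $L$ be a free resolution of $R_x$ of length one. The complex $L\otimes_RA$ is bounded and acyclic, so $\Hom_R(L,X)$ is acyclic. Thus $\Hom_R(L_0,\HH_i(X))\to\Hom_R(L_1,\HH_i(X))$ is bijective, whence $\Hom_R(R_x,\HH_i(X))=0$. But every element of an $x$-divisible module is in the image of a homomorphism from $R_x$.

(b) Set $s=\inf\Hom_R(k(\p),J)>-\infty$. Every module concentrated at $\p$ is the union of a continuous chain with quotients $k(\p)$, so $\inf\Hom_R(A,J)\ge s$ by (1.2)(c). If $s<\infty$, choose an exact sequence $0\to k(\p)\to A\to A'\to0$. As $\HH_{s-1}\Hom_R(A',J)=0$, the module $\HH_s\Hom_R(A,J)$ maps onto $\HH_s\Hom_R(k(\p),J)\ne0$.
\end{proof}

Part (a) shows that
\begin{equation}\tag{1.6.1}
e_S(V^\p)=\inf\{\,\inf\Hom_S(E_S(S/\q),V)\mid\q\text{ lies over }\p\,\}.
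\end{equation}

\begin{stm}{1.7}{Proposition}
For every $S$-complex $N$ one has
\[
\Gid_SN=\sup\{\,\Gid_SN^\p\mid\p\in\Spec R\,\}.
\]
\end{stm}

\begin{proof}
Let $I$ be a semi-injective resolution of $N$. By (1.6.1) one has $e_S(I)=\inf_\p e_S(I^\p)$. If this is $-\infty$, then both sides are $\infty$ by (1.4.1). Otherwise choose $U\supseteq I$ as in (1.3)(a) with $e_S(U)=\infty$. Each $U^\p$ agrees with $I^\p$ in low degrees and has $e_S(U^\p)=\infty$. By (1.3)(b), the complex $I$ is eventually totally acyclic if and only if $U$ is acyclic, and likewise for $I^\p$ and $U^\p$. Now apply (1.5.1) and (1.4.1).
\end{proof}

\section{Descent along admissible homomorphisms}

\noindent
Write $\Img$ for the image of $\Spec S\to\Spec R$. If $\p\notin\Img$, then $k(\p)\otimes_RS$ is the zero ring. The complexes $K(\p)\otimes_RS$, $S\Lt_Rk(\p)$, and $\RHom_R(S,k(\p))$ are then acyclic, as their homology modules are modules over that ring.

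\pg{2.1}
Let $\CC(\f)$ be the smallest class in $\D(R)$ that is closed under isomorphisms, extensions, and direct summands and contains every $X\in\T(S)$ with $\inf X\ge0$. We call $\f$ \emph{admissible} if for every $\p\in\Spec R$ there is an exact triangle in $\D(R)$
\begin{equation}\tag{2.1.1}
Y\to P\to K(\p)\otimes_RS\to\Sigma Y
\end{equation}
with $Y\in\CC(\f)$ and $P$ a bounded complex of flat $R$-modules. A homomorphism that is locally of finite flat dimension is admissible, with $Y=0$. The notion is akin to virtual smallness \cite{DGI} and to reducible complexity \cite{Be}.

Let $\T(\f)$ be the thick subcategory of $\D(R)$ generated by the flat and the injective $S$-modules; it contains $\CC(\f)$. For a flat $R$-module $F$, the functor $F\otimes_R-$ preserves flat and injective $S$-modules. For an injective $R$-module $E$, the functor $\Hom_R(-,E)$ interchanges them. So both functors preserve $\T(S)$ and $\T(\f)$.

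Let $\q$ lie over $\p$, and let $E$ be an injective $R$-module containing $A=E_S(S/\q)$. The induced $S$-linear embedding $A\to\Hom_R(S,E)$ splits, and therefore
\begin{equation}\tag{2.1.2}
K^*(\p)\otimes_RA\ \text{ is a direct summand of }\ \Hom_R(K(\p)\otimes_RS,E).
\end{equation}

The nilpotence argument in the next proof is familiar from descent theory; see Mathew \cite[sec.~3]{Ma}.

\begin{stm}{2.2}{Lemma}
If $\f$ is admissible and $\p\in\Img$, then $K^*(\p)$ and $K^*(\p)\otimes_RE_R(R/\p)$ belong to $\T(\f)$.
\end{stm}

\begin{proof}
In this proof $\otimes$ means $\Lt_R$. The complex $P$ in (2.1.1) is in $\T(\f)$. As $\inf Y\ge0$, the unit $R\to K(\p)\otimes S$ lifts to a morphism $\eta\colon R\to P$. Complete it to a triangle
\[
W\xrightarrow{\,w\,}R\xrightarrow{\,\eta\,}P\to\Sigma W.
\]
The fiber of $\f$ at $\p$ is not zero, so $\eta\otimes k(\p)$ is non-zero in homology. It is thus a split monomorphism, and $w\otimes k(\p)=0$.

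Let $X'\to X\to X''\to$ be a triangle with $w^{\otimes a}\otimes X'=0$ and $w^{\otimes b}\otimes X''=0$. Then $w^{\otimes b}\otimes X$ factors through a morphism $g\colon W^{\otimes b}\otimes X\to X'$, and
\[
g\circ(w^{\otimes a}\otimes W^{\otimes b}\otimes X)=(w^{\otimes a}\otimes X')\circ(W^{\otimes a}\otimes g)=0.
\]
Hence $w^{\otimes(a+b)}\otimes X=0$. As $K(\p)$ is a finite iterated extension of shifts of $k(\p)$, it follows that $w^{\otimes t}\otimes K(\p)=0$ for some $t$.

Thus $K(\p)$ is a direct summand of $\operatorname{Cone}(w^{\otimes t})\otimes K(\p)$, which is an iterated extension of the complexes $P\otimes W^{\otimes j}\otimes K(\p)$ for $0\le j<t$. These are in $\T(\f)$, since $W^{\otimes j}\otimes K(\p)$ is isomorphic to a bounded complex of flat modules. So $K(\p)$ is in $\T(\f)$, and hence so is $\Hom_R(K(\p),E_R(R/\p))\cong K^*(\p)\otimes E_R(R/\p)$.
\end{proof}

\begin{stm}{2.3}{Theorem}
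Let $\f$ be admissible and $M$ an $R$-complex. Each of the formulas
\begin{align*}
\Gid_S\RHom_R(S,M)&=\sup\{\,\Gid_RM^\p\mid\p\in\Img\,\},\\
\Gfd_S(S\Lt_RM)&=\sup\{\,\Gfd_R(K^*(\p)\otimes_RM)\mid\p\in\Img\,\}
\end{align*}
holds if its left-hand side is finite. When $\f$ is surjective on spectra, the two suprema are $\Gid_RM$ and $\Gfd_RM$.
\end{stm}

\begin{proof}
By (1.1.1) and the isomorphism $(K^*(\p)\otimes_RM)^+\simeq(M^+)^\p$, it is enough to treat $\Gid$. The last assertion is then (1.7) for the identity of $R$.

Assume that $N=\RHom_R(S,M)$ has $\Gid_SN<\infty$. One has $N^\p\simeq\RHom_R(S,M^\p)$, and this is acyclic for $\p\notin\Img$. By (1.7) it suffices to fix $\p\in\Img$ and prove that the finite quantity $\Gid_SN^\p$ equals $\Gid_RM^\p$. Let $I$ be a semi-injective resolution of $M$; then $\Hom_R(S,I)$ is one of $N$.

\emph{Step 1: Enlarging $I$.} By (1.4) one has $\inf\Hom_R(X,I)>-\infty$ for all flat and all injective $S$-modules $X$, and hence for all $X\in\T(\f)$. Lemmas (2.2) and (1.6)(a) now give $\inf\Hom_R(E_R(R/\p),I)>-\infty$. Choose $U\supseteq I$ as in (1.3)(a) with $\Hom_R(E_R(R/\p),U)$ acyclic. Then $U^\p$ agrees with $I^\p$ in low degrees, and $e_R(U^\p)=\infty$ by (1.6.1).

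\emph{Step 2: The complex $V=\Hom_R(S,U^\p)$ is totally acyclic.} It agrees in low degrees with the semi-injective resolution $\Hom_R(S,I^\p)$ of $N^\p$, so it is eventually totally acyclic. By (1.3)(b) it suffices to show that $s=e_S(V)$ is $\infty$. Suppose that $s$ is an integer. For an injective $R$-module $E$ consider the exact functor
\[
\Phi=\Hom_R(\Hom_R(-,E),U^\p).
\]
If $X\in\T(S)$ has $\inf X\ge0$, then $\Hom_R(X,E)$ is in $\T(S)$ and has supremum at most $0$. So (1.4), applied to $V$, gives $\inf\Phi(X)\ge s$. This inequality passes to extensions and summands, so it holds on $\CC(\f)$. In (2.1.1) the complex $\Phi(P)$ is acyclic, because $e_R(U^\p)=\infty$. Therefore
\[
\inf\Phi(K(\p)\otimes_RS)=\inf\Sigma\Phi(Y)\ge s+1.
\]
Let $A=E_S(S/\q)$. If $\q$ lies over $\p$, then (1.6)(a) and (2.1.2) yield
\[
\inf\Hom_S(A,V)=\inf\Hom_R(K^*(\p)\otimes_RA,U^\p)\ge s+1.
\]
For all other $\q$ the complex $\Hom_S(A,V)$ is acyclic, as $V\cong\Hom_R(S,U)^\p$. Thus $e_S(V)\ge s+1$, a contradiction.

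\emph{Step 3: The dimension $\Gid_RM^\p$ is finite.} By Step~2 and (1.2)(d), the complex $\Hom_R(X,U^\p)$ is acyclic for all $X\in\T(\f)$. By (2.2) this applies to $X=K^*(\p)$, so $(U^\p)^\p$ is acyclic, and so is its direct summand $U^\p$. Hence $U^\p$ is totally acyclic.

\emph{Step 4: The values agree.} The quotient $J=U^\p/I^\p$ is a complex of injective modules with $J_i=0$ for $i\ll0$. Let $A$ be $E_R(R/\p)$, or $E_S(S/\q)$ with $\q$ lying over $\p$. By Steps 1 and 2 the complex $\Hom_R(A,U^\p)$ is acyclic, so (1.6)(b) gives
\[
\inf\Hom_R(A,I^\p)=\inf\Hom_R(A,J)-1=\inf\Hom_R(k(\p),J)-1.
\]
This does not depend on $A$. For the remaining indecomposable injective modules $A$ over $R$ or $S$, the complex $\Hom_R(A,I^\p)$ is acyclic. Thus $e_R(I^\p)=e_S(\Hom_R(S,I^\p))$, and (1.4.1) completes the proof.
\end{proof}

\begin{stm}{2.4}{Theorem}
Let $\f$ be locally of finite flat dimension or, more generally, admissible with $K(\p)\otimes_RS\in\T(R)$ for every $\p\in\Spec R$. Then the formulas in {\upshape(2.3)} hold for every $R$-complex $M$.
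\end{stm}

\begin{proof}
Let $U$ be a totally acyclic $R$-complex and set $V=\Hom_R(S,U)$. Each $V^\p\cong\Hom_R(K^*(\p)\otimes_RS,U)$ is acyclic by (1.2)(d), so $V$ is acyclic by (1.5.1). For $\q$ lying over $\p$, the complex $K^*(\p)\otimes_RE_S(S/\q)$ is in $\T(R)$ by (2.1.2). So $\Hom_S(E_S(S/\q),V)$ is acyclic by (1.2)(d) and (1.6)(a). Thus $V$ is totally acyclic.

It follows that $\Gid_S\RHom_R(S,M^\p)\le\Gid_RM^\p$ for all $\p$, and (1.7) gives
\[
\Gid_S\RHom_R(S,M)\le\sup\{\,\Gid_RM^\p\mid\p\in\Img\,\}.
\]
Equality is automatic if the left-hand side is $\infty$, and otherwise it holds by (2.3). The formula for $\Gfd$ follows from (1.1.1).
\end{proof}

Theorem~A is part of the following consequence.

\begin{stm}{2.5}{Corollary}
For $\f$ as in {\upshape(2.4)}, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\f$ is surjective on spectra.
\item[(ii)] Both equalities $(*)$ hold for every $R$-complex $M$.
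\item[(iii)] One of the equalities $(*)$ holds for every $R$-module $M$.
\end{enumerate}
\end{stm}

\begin{proof}
Theorems (2.3) and (2.4) give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is trivial. For $\p\notin\Img$ and $M=k(\p)$, the right-hand sides of $(*)$ are $-\infty$ and the left-hand sides are not.
\end{proof}

\pg{2.6}\textbf{Example.}
The equalities $(*)$ hold for every module-finite extension $R\subseteq S$ of finite projective dimension. They hold for $R\to R[y/x]\times R[x/y]$, the affine cover of the blow-up along a regular sequence $x,y$ in a local ring. They also hold for $R\to R/(x)\times R_x$, where $x$ is a regular element; in particular,
\[
\Gid_RM=\max\{\Gid_{R/(x)}\RHom_R(R/(x),M),\ \Gid_{R_x}\RHom_R(R_x,M)\}.
\]
In this last case, $E_R(R/\p)$ is not a direct summand of any $S$-module when $x\in\p$.

\medskip
The next application has no hypothesis on flat dimension. The filtration in its proof is borrowed from Dwyer, Greenlees, and Iyengar \cite[sec.~9]{DGI}.

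\begin{stm}{2.7}{Corollary}
If $R$ is locally a complete intersection, then every $\f\colon R\to S$ is admissible. If, moreover, $\f$ is surjective on spectra, then each equality in $(*)$ holds whenever its right-hand side is finite.
\end{stm}

\begin{proof}
Fix $\p$, and write the completion $B$ of $R_\p$ as a quotient of a regular local ring $Q$ by a regular sequence. Let $\Lambda\simeq B$ be the Koszul DG algebra over $Q$ on that sequence. The homology of $K(\p)\otimes_RS$ consists of $k(\p)$-vector spaces, so this complex is quasi-isomorphic to $X=B\otimes_RK(\p)\otimes_RS$.

Let $L\to X$ be a semi-free resolution over $\Lambda$. As $Q$ is regular, $P=B\otimes_QL$ is isomorphic in $\D(B)$ to a bounded complex of projective $B$-modules, and these are flat over $R$. The DG algebra $\Gamma=B\otimes_Q\Lambda$ is an exterior algebra with zero differential, and $P\cong\Gamma\otimes_\Lambda L$. The subcomplexes $\Gamma_{\ge i}\otimes_\Lambda L$ form a finite filtration of $P$. Its $i$th quotient is quasi-isomorphic to a finite direct sum of copies of $\Sigma^iX$, with one copy for $i=0$. Thus $Y=\Gamma_{\ge1}\otimes_\Lambda L$ is in $\CC(\f)$ and fits in a triangle (2.1.1). Now apply (2.3).
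\end{proof}

\section{Necessary conditions for descent}

\noindent
We begin with a sharper form of Theorem~B. It exploits the gap between acyclicity and total acyclicity over rings with radical square zero, which was studied by Iyengar and Krause \cite[sec.~6]{IK}.

\begin{stm}{3.1}{Theorem}
For every homomorphism $\f\colon R\to S$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\f$ is locally of finite flat dimension and surjective on spectra.
\item[(ii)] For every flat $R$-algebra $R'$ such that $R'$ and $S'=R'\otimes_RS$ are noetherian, the map $R'\to S'$ satisfies $(*)$ for all $R'$-complexes.
\item[(iii)] For $R'=R[x,y]/(x,y)^2$, the map $R'\to S'$ satisfies one of the equalities $(*)$ for all $R'$-modules.
\end{enumerate}
\end{stm}

\begin{proof}
Condition (i) is preserved under flat base change, so it implies (ii) by (2.5). Clearly (ii) implies (iii).

Assume (iii). By (1.1.1) the equality for $\Gfd$ holds for all $R'$-modules. Testing it on residue fields, as in (2.5), shows that $\f$ is surjective on spectra. It also gives $\Tor_1^{R'}(S',G)=0$ for every Gorenstein flat $R'$-module $G$. Hence $S'\otimes_{R'}T$ is acyclic for every F-totally acyclic $R'$-complex $T$.

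We claim that $S\otimes_RF$ is acyclic for every acyclic complex $F$ of flat $R$-modules. Set $B=\ZZ[x,y]/(x,y)^2$. Let $P$ be the $B$-complex that in every degree is free with basis $v_0,v_1,\dots$ and has differential
\[
\partial v_j=xv_{2j}+yv_{2j+1}.
\]
As a complex of abelian groups, $P$ is the direct sum of a contractible complex, spanned by the elements $v_j$ and $\partial v_j$, and a non-zero complex of free groups with zero differential. Let $D=\Hom_\ZZ(B,\ZZ)$, with dual basis $1^*,x^*,y^*$. In $D\otimes_BP$ one has
\[
\partial(x^*\otimes v_j)=1^*\otimes v_{2j}\quad\text{and}\quad\partial(y^*\otimes v_j)=1^*\otimes v_{2j+1},
\]
so $D\otimes_BP$ is contractible over $\ZZ$.

Now $T=F\otimes_\ZZ P$ is a complex of flat modules over $R'=R\otimes_\ZZ B$, and it is acyclic by the description of $P$. Every injective $R'$-module is a direct summand of $\Hom_R(R',E)\cong E\otimes_\ZZ D$ for some injective $R$-module $E$, and
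\[
(E\otimes_\ZZ D)\otimes_{R'}T\cong(E\otimes_RF)\otimes_\ZZ(D\otimes_BP)
\]
is acyclic. Thus $T$ is F-totally acyclic, and $S'\otimes_{R'}T\cong(S\otimes_RF)\otimes_\ZZ P$ is acyclic. This complex has $S\otimes_RF$ as a direct summand over $\ZZ$, which proves the claim.

Fix $\p$ and set $d=\operatorname{depth}R_\p$. Let $L$ be a resolution of $k(\p)$ by finitely generated free $R_\p$-modules, and set $L^*=\Hom_{R_\p}(L,R_\p)$. The claim applies to the cone of a semi-flat resolution of $L^*$ and gives $S\Lt_RL^*\simeq S\otimes_RL^*$. Hence $\sup(S\Lt_RL^*)\le0$. On the other hand, $L^*\simeq\RHom_{R_\p}(k(\p),R_\p)$ is represented by a complex of $k(\p)$-vector spaces, so it has $\Sigma^{-d}k(\p)$ as a direct summand in $\D(R)$. Therefore $\Tor_i^R(S,k(\p))=0$ for $i>d$.

As this holds for every prime, one has $\Tor_i^R(S_\p,k(\p'))=0$ for all $\p'\in\Spec R$ and all $i>\dim R_\p$. By \cite[prop.~5.3.F]{AF}, the flat dimension of $S_\p$ is then at most $\dim R_\p$.
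\end{proof}

To deal with a single homomorphism we need a supply of test complexes. The next lemma is an instance of a general result on compact objects, see \v S\v tov\'\i\v cek and Posp\'\i\v sil \cite{SP}; we include the short argument.

\begin{stm}{3.2}{Lemma}
Let $\W$ be a non-empty class of $R$-complexes with finitely generated total homology that is closed in $\D(R)$ under isomorphisms, extensions, and direct summands. Let $Z\notin\W$ have finitely generated total homology. There is a complex $F$ of flat modules with $\HH_0(Z\otimes_RF)\ne0$ and $\HH_0(X\otimes_RF)=0$ for all $X\in\W$.
\end{stm}

\begin{proof}
Let $\mathsf K$ be the homotopy category of complexes of injective $R$-modules. By Krause \cite[lem.~2.1, prop.~2.3]{Kr}, injective resolutions embed the bounded derived category of finitely generated modules in $\mathsf K$ as a full triangulated subcategory of compact objects, and $\Hom_{\mathsf K}(X,U)\cong\HH_0\Hom_R(X,U)$ for $X$ in that subcategory.

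Set $Z^0=Z$, and form triangles $B^n\to Z^n\to Z^{n+1}\to\Sigma B^n$ in $\mathsf K$, where $B^n\to Z^n$ is the coproduct of all morphisms to $Z^n$ from a set of representatives of $\W$. Let $U$ be the homotopy colimit of the $Z^n$. By compactness, $\Hom_{\mathsf K}(X,U)=0$ for $X\in\W$.

We show by induction on $m$ that a morphism $f\colon Z\to Z^n$ which becomes zero in $Z^{n+m}$ factors through an object of $\W$. This is clear for $m=0$. For $m>0$, the composite $Z\to Z^{n+1}$ factors as $Z\to X\to Z^{n+1}$ with $X\in\W$. The induced morphism $X\to\Sigma B^n$ factors through $\Sigma B$ for a finite subsum $B$ of $B^n$. Form a triangle $B\to X'\to X\to\Sigma B$; then $X'\in\W$, and there is a morphism of triangles with middle component $X'\to Z^n$. The composite $Z\to X\to\Sigma B$ is zero, so $Z\to X$ lifts to $X'$. The difference of $f$ and $Z\to X'\to Z^n$ becomes zero in $Z^{n+1}$, so it factors through a finite subsum $B'$ of $B^n$. Thus $f$ factors through $X'\oplus B'\in\W$.

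The identity of $Z$ does not factor through $\W$, so $Z\to U$ is non-zero. Set $F=U^+$, and use that $X\otimes_RU^+\cong\Hom_R(X,U)^+$ for bounded complexes $X$ of finitely generated modules.
\end{proof}

Theorem~C is contained in the next two results.

\begin{stm}{3.3}{Theorem}
Assume that $k(\p)\otimes_RS$ has finite rank over $k(\p)$ for every $\p\in\Spec R$. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\f$ is admissible and surjective on spectra.
\item[(ii)] $\Gid_RM=\Gid_S\RHom_R(S,M)$ for all complexes $M$ such that the right-hand side is finite.
\item[(iii)] $\Gfd_RM=\Gfd_S(S\Lt_RM)$ for all complexes $M$ such that the right-hand side is finite.
\end{enumerate}
Given an exact sequence $0\to\Omega\to R^b\to S\to0$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\f$ is surjective on spectra, and $K(\p)\otimes_R\Omega\in\CC(\f)$ for all $\p\in\Spec R$.
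\end{enumerate}
\end{stm}

\begin{proof}
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold by (2.1), (2.3), and (1.1.1). Assume (iii). Testing on residue fields shows that $\f$ is surjective on spectra. Fix $\p$ and any $R$-linear map $R^b\to S$ that becomes surjective on tensoring with $k(\p)$. It gives a triangle
\[
Y\to K(\p)^b\to K(\p)\otimes_RS\to\Sigma Y
\]
with $\inf Y\ge0$. Both (i) and (iv) follow once we show that $Y\in\CC(\f)$.

Let $\mathsf L\subseteq\D(R_\p)\subseteq\D(R)$ consist of the complexes whose total homology has finite length over $R_\p$. It contains the triangle above, and $(-)^\vee=\Hom_R(-,E_R(R/\p))$ is a duality on it. Let $\W$ be the closure under isomorphisms, extensions, and summands of the class of all $X\in\T(S)$ that lie in $\mathsf L$ and have $\sup X\le0$. Then $\Sigma^{-1}\W\subseteq\W$ and $\W^\vee\subseteq\CC(\f)$. So it suffices to prove that $Z=Y^\vee$ is in $\W$.

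We first note that $K^*(\p)\otimes_RX$ is in $\W$ for each $S$-module $X$ listed in (1.4)(iv). For $X=E_S(S/\q)$ the complex is acyclic unless $\q$ lies over $\p$. In that case its homology is $\Hom_S(\HH(K(\p)\otimes_RS),X)$, which has finite rank over $k(\p)$. Only finitely many $\q$ lie over $\p$, and each $E_S(S/\q)$ occurs finitely often in each term of the minimal injective resolution of $S$. The case of the cosyzygies of $S$ therefore follows by induction.

Suppose that $Z\notin\W$. Lemma~(3.2), applied over $R_\p$, gives a complex $F$ of flat modules with
\[
\inf\Hom_R(Z,F^+)\le0\quad\text{and}\quad\inf\Hom_R(X,F^+)\ge1\ \text{ for all }X\in\W.
\]
Set $G=K^*(\p)\otimes_RF$, so that $G^+\cong(F^+)^\p$. By (1.6)(a) one has
\begin{equation}\tag{1}
\inf\Hom_R(Z,G^+)\le0.
\end{equation}
By the preceding paragraph, the complex $(S\otimes_RG)^+\cong\Hom_R(S,G^+)$ satisfies (1.4)(iv) over $S$ with $s=1$. Hence $\Gfd_S(S\otimes_RG_{\ge-1})\le-1$. As $G_{\ge-1}$ is semi-flat, (iii) gives $\Gfd_RG_{\ge-1}\le-1$. That is, $G_{\ge-1}=T_{\ge-1}$ for an F-totally acyclic $R$-complex $T$.

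For $j\ge1$ one has $\Gfd_RT_{\ge-j}\le-j$. The complex $(S\otimes_RT_{\ge-j})^+$ agrees with $(S\otimes_RG)^+$ in low degrees, so $\Gfd_S(S\otimes_RT_{\ge-j})$ is finite. By (iii) it is at most $-j$. Letting $j$ grow, one gets $e_S(\Hom_R(S,T^+))=\infty$ from (1.4.1) and (1.2)(b). Also $e_R(T^+)=\infty$.

Now $(K(\p)\otimes_RS)^\vee$ and $K(\p)^\vee$ are bounded complexes of injective modules over $S$ and $R$, respectively. It follows that $\Hom_R(Z,T^+)$ is acyclic. As $\sup Z\le0$ and $(T^+)_{\le1}=(G^+)_{\le1}$, this contradicts (1), by (1.2)(b).
\end{proof}

\begin{stm}{3.4}{Corollary}
Let $\f$ be as in {\upshape(3.3)}. Either equality in $(*)$ holds for all $R$-complexes if and only if $\f$ is admissible and surjective on spectra and $K(\p)\otimes_RS\in\T(R)$ for all $\p\in\Spec R$.
\end{stm}

\begin{proof}
The conditions are sufficient by (2.5), and the first two are necessary by (3.3). For the third we argue in the manner of \cite[sec.~5]{IK}. Suppose that $Z=K^*(\p)\otimes_RS$ is not in $\T(R)$. Apply (3.2) over $R_\p$ to $Z$ and $\W=\T(R)\cap\mathsf L$, with $\mathsf L$ as above. This class is closed under shifts, and it contains $K^*(\p)$ and $K^*(\p)\otimes_RE_R(R/\p')$ for all $\p'$. So one gets an F-totally acyclic complex $T=K^*(\p)\otimes_RF$ such that $S\otimes_RT$ is not acyclic. Some cokernel $G$ in $T$ then has $\Tor_1^R(S,G)\ne0$. The equality for $\Gfd$ fails for $G$, and the one for $\Gid$ fails for $G^+$.
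\end{proof}

\pg{3.5}\textbf{Example.}
Let $k$ be a field and $R=k[x,y]/(x,y)^2$. The exact sequence $0\to k^3\to R^2\to E_R(k)\to0$ shows that $\T(R)$ contains all finitely generated modules. The map $R\to k$ has kernel $k^2$, so it satisfies $(*)$ for all complexes, although its flat dimension is infinite. Thus the base change in Theorem~B cannot be omitted.

The map $R\to S=R/(y)$ is not admissible. Indeed, the complex
\[
M=\quad\cdots\xrightarrow{\,x\,}R\xrightarrow{\,x\,}R\to0
\]
has $\sup M=\infty$, whence $\Gfd_RM=\infty$, while $S\Lt_RM\simeq k$ is Gorenstein flat over $S$.

\pg{3.6}\textbf{Example.}
One cannot replace $\CC(\f)$ by the thick subcategory $\T(\f)$ in the definition of admissibility. Jorgensen and \c Sega \cite{JS} construct an artinian local ring $R$ and a finitely generated module $M$ with $\Gfd_RM=\infty$ and $\Ext^i_R(M,R)=0$ for all $i>0$. Let $E$ be the injective hull of the residue field. The trivial extension $S=R\ltimes E$ is self-injective, and $\T(\f)=\T(R)$. Matlis duality gives $\Tor_i^R(S,M)=0$ for $i>0$, so $\Gfd_S(S\Lt_RM)=0$.

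\medskip
Finally, the assumption on the fibers in (3.3) can be dropped at the price of allowing infinite extensions.

\pg{3.7}
Call an $R$-module \emph{$\f$-cellular} if in $\D(R)$ it is a direct summand of a complex $C$ with a chain as in (1.2)(c), such that each quotient $C^{\alpha+1}/C^\alpha$ is isomorphic in $\D(R)$ to some $X\in\T(S)$ with $\sup X\le0$.

\begin{stm}{3.8}{Theorem}
For every homomorphism $\f\colon R\to S$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The module $R$, the injective $R$-modules, and the modules $E_R(A)/A$, for $A$ an injective $S$-module, are $\f$-cellular.
\item[(ii)] $\Gid_RM=\Gid_S\RHom_R(S,M)$ for all complexes $M$ such that the right-hand side is finite.
\end{enumerate}
They imply the analogue of {\upshape(ii)} for $\Gfd$.
\end{stm}

\begin{proof}
The last assertion follows from (1.1.1).

(i)$\Rightarrow$(ii). Let $U$ be a complex of injective $R$-modules such that $\Hom_R(S,U)$ is eventually totally acyclic. For every $\f$-cellular module $Z$ one has
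\begin{equation}\tag{1}
\inf\Hom_R(Z,U)\ge e_S(\Hom_R(S,U)).
\end{equation}
Indeed, for an integer $s$ not exceeding the right-hand side, use (1.2)(b) to replace $U$ by the semi-injective complex $U_{\le s}$. Then (1.4) and (1.2)(c) bound the left-hand side below by $s$.

Let $I$ be a semi-injective resolution of $M$, and assume that $\Gid_S\RHom_R(S,M)$ is finite. By (1) one has $e_R(I)\ge e_S(\Hom_R(S,I))>-\infty$. For any integer $s\le e_R(I)$ choose $U\supseteq I$ as in (1.3)(a) with $e_R(U)=\infty$, and set $V=\Hom_R(S,U)$. For every injective $S$-module $A$ one has
\[
\Hom_S(A,V)\simeq\Sigma\Hom_R(E_R(A)/A,U).
\]
So (1) gives $e_S(V)\ge e_S(V)+1$. As $e_S(V)>-\infty$, this means that $e_S(V)=\infty$. Hence $e_S(\Hom_R(S,I))\ge s$, and (1) with $Z=R$ shows that $U$ is acyclic. Thus $I$ is eventually totally acyclic with $e_R(I)=e_S(\Hom_R(S,I))$, and (1.4.1) applies.

(ii)$\Rightarrow$(i). Let $Z$ be one of the modules in (i). Consider semi-projective resolutions $L$ of the complexes $\Sigma^{-i}X$, where $i\ge0$ and $X$ runs through the set of $S$-modules in (1.4)(iv). We use the small object argument, as Eklof and Trlifaj do in \cite{ET}. Start from $Z$, repeatedly pass to the cone of a chain map from some $L$, and take unions at limit ordinals. This produces a complex $M\supseteq Z$ such that every chain map $L\to M$ is null-homotopic and $\Sigma^{-1}(M/Z)$ has a chain as in (3.7).

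By (1.4) one has $\Gid_S\RHom_R(S,M)\le-1$, so $\Gid_RM\le-1$. A semi-injective resolution $I$ of $M$ thus has $I_{\le1}=U_{\le1}$ with $U$ totally acyclic. Condition (ii) applies to $U_{\le j}$ for each $j\ge1$ and gives $\Gid_S\Hom_R(S,U_{\le j})\le-j$. Hence $e_S(\Hom_R(S,U))=\infty$, and it follows that $\Hom_R(Z,U)$ is acyclic. By (1.2)(b) one has $\HH_0\Hom_R(Z,I)=0$. So the inclusion $Z\to M$ is zero in $\D(R)$, and $Z$ is a direct summand of $\Sigma^{-1}(M/Z)$.
\end{proof}

\end{document}
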